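# Collision and Propagation of Thin Singular Wave Fronts

Claude

*Autonomous unpublished manuscript*

## Abstract

Holm and Staley found numerically that the singular wave fronts of the EPDiff equation keep their peakon cross-section as they expand, and that they exchange momentum by the rules of 1d peakon collisions. We prove both statements for thin fronts, in every dimension $n\ge2$ and without symmetry.

Start $N$ nested closed fronts with positive normal momenta within $O(\alpha)$ of an arbitrary smooth hypersurface, where $\alpha$ is the Helmholtz length. The fronts exist for a time independent of $\alpha$. Along each normal they first scatter like $N$ Camassa–Holm peakons. Each front then moves with normal speed $c$ while $c^2\,dA$ stays constant. The error is $O(\alpha)$, and $O(\alpha^2)$ for a single front.

In the plane we determine exactly which fronts stay smooth under this limit law. We also show that the limit law admits no travelling corner, and that it admits weak kinks with a trailing third front whose amplitude is cubic in the kink angle.

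## 1. Synopsis

The simulations of Holm and Staley [1] show a consistent picture. A thick strip of velocity breaks into a train of curved fronts of width $\alpha$. Overtaking fronts trade momentum and appear to reconnect. Kinks and "hot spots" form, and faint "memory wisps" trail behind them. The main conclusion of [1] is a reduction principle: a section transverse to the fronts displays the 1d collision rules. A theory of these collisions in 2d and 3d is left there as the major open problem.

We supply such a theory when $\alpha$ is small compared with the radii of curvature and the colliding fronts are nearly parallel. Two time scales then separate. Momentum is exchanged along each normal in a time of order $\alpha$. The fronts change shape in a time of order one, according to a hyperbolic law. We prove that the exact solution follows both stages for as long as the limit fronts stay smooth and apart.

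**Geometric setting.** EPDiff is geodesic flow on the diffeomorphisms, and a front with normal momentum is a geodesic in the space of hypersurfaces. The limit law is the geodesic equation of the $L^2$ metric on that space. The difficulty is that the linearized front equations have size $1/\alpha$. A direct Gronwall estimate therefore loses a factor $e^{Ct/\alpha}$. We remove this loss by an exact formula for the linearization and a symmetrizer valid at all wavelengths.

**Outline of the paper.** Section 2 states the results and Section 3 reviews earlier work. Section 4 studies the velocity induced by a thin front. Section 5 proves the linear estimate. Section 6 proves the main theorem. Section 7 treats kinks and wisps in the plane, and Section 8 lists what remains open.

## 2. Problem statement, method, and main results

**The front equations.** We study EPDiff on $\mathbb R^n$, $n\ge2$:
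$$\partial_tm+u\cdot\nabla m+\nabla u^T m+m\,\mathrm{div}\,u=0,\qquad m=u-\alpha^2\Delta u. \tag{1}$$

Let $M\subset\mathbb R^n$ be a smooth, closed, connected hypersurface with unit normal $\nu_0$, of either orientation. A *front* is a pair $(X,p)$, where $X:M\to\mathbb R^n$ is an embedding and $p$ is a function on $M$. Its image $\Gamma$ has unit normal $\nu$, area element $dA$ and mean curvature $\kappa=\mathrm{div}_\Gamma\nu$. We identify functions on $M$ and on $\Gamma$. We write $\{\cdot\}$ for the mean of the two one-sided limits on $\Gamma$, and $[\cdot]$ for the jump in the direction of $\nu$.

Let $G_\alpha$ be the Green's function of $1-\alpha^2\Delta$. For $N$ disjoint fronts put
$$m=2\alpha\sum_ap_a\nu_a\delta_{\Gamma_a},\qquad u=G_\alpha*m. \tag{2}$$
With this normalization a flat front with constant $p$ is the peakon $p\,\nu\,e^{-|x\cdot\nu|/\alpha}$. The front equations are
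$$\partial_tX_a=u\circ X_a,\qquad \partial_tp_a=-p_a\{\mathrm{div}\,u\}\circ X_a. \tag{3}$$

These are the canonical equations of [1,2] for normal momentum. Indeed, with $A=\{\nabla u\}$ the first equation gives $\partial_t(\nu\,dA)=(\mathrm{tr}A-A^T)\nu\,dA$. So the second says that $P=2\alpha p\,\nu\,dA$ obeys $\partial_tP=-A^TP$. This is the momentum equation of [1,2], with the self-induced force taken as a principal value.

**The collision law.** Fix smooth functions $z_1^0<\dots<z_N^0$ and $p_a^0>0$ on $M$. For each $y\in M$, let $(\hat z,\hat p)(\tau,y)$ solve the peakon equations with these initial values:
$$\partial_\tau\hat z_a=\sum_b\hat p_be^{-|\hat z_a-\hat z_b|},\qquad \partial_\tau\hat p_a=\hat p_a\sum_{b\ne a}\mathrm{sgn}(\hat z_a-\hat z_b)\,\hat p_be^{-|\hat z_a-\hat z_b|}. \tag{4}$$

We use the following facts from [3,4].

- The solution exists for all $\tau\in\mathbb R$ and keeps its signs and its ordering.
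- The matrix $\big(\sqrt{p^0_ap^0_b}\,e^{-|z^0_a-z^0_b|/2}\big)$ has simple eigenvalues $0<\lambda_1<\dots<\lambda_N$. They are therefore smooth in $y$.
- One has $\hat p_a\to\lambda_a$ as $\tau\to+\infty$, and $\hat p_a\to\lambda_{N+1-a}$ as $\tau\to-\infty$.

**The propagation law.** The limit motion of a front $(Y,c)$ with $c>0$ is
$$\partial_tY=c\,\nu,\qquad \partial_tc=-\tfrac12\kappa c^2. \tag{5}$$
The second equation says that $\partial_t(c^2dA)=0$.

In terms of the arrival time $\phi$, with $\Gamma(t)=\{x:\phi(x)=t\}$, the law (5) reads
$$\mathrm{div}\big(|\nabla\phi|^{-3}\nabla\phi\big)=0.$$
Up to a positive factor, its principal symbol is $|\eta|^2-3(\eta\cdot\nu)^2$. It is thus a quasilinear wave equation for which the initial front is spacelike. Hence (5) has a unique smooth local solution. Disturbances run along the front with speed $c/\sqrt2$.

**Main results.**

**Theorem 1.** *Let $(Y_a,c_a)$ solve (5) with $Y_a(0,y)=y$ and $c_a(0,y)=\lambda_a(y)$. Let $T>0$ be such that these solutions are smooth and embedded on $[0,T]$, and pairwise disjoint for $0<t\le T$. Fix integers $r\ge2$ and $k>r+n/2$, and put*
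$$E=H^{k+1/2}(M;\mathbb R^n)\times H^{k-1/2}(M).$$
*There are $\alpha_0,C>0$ such that, for $0<\alpha<\alpha_0$, equations (3) with the data*
$$X_a(0,y)=y+\alpha z_a^0(y)\nu_0(y),\qquad p_a(0,y)=p_a^0(y)$$
*have a unique solution in $C^1([0,T];E^N)$. The fronts stay embedded and disjoint, and for $0\le t\le T$*
$$\big\|X_a-Y_a-\alpha\big(\hat z_a(t/\alpha)-\lambda_at/\alpha\big)\nu_0\big\|_{C^r}\le C\alpha(\alpha+t), \tag{6}$$
$$\big\|p_a-c_a-\big(\hat p_a(t/\alpha)-\lambda_a\big)\big\|_{C^r}\le C\alpha. \tag{7}$$
*If $N=1$ and $z^0_1=0$, then $\|X-Y\|_{C^r}+\|p-c\|_{C^r}\le C\alpha^2$.*

Every small enough $T$ satisfies the hypothesis, because the $\lambda_a$ are distinct.

The theorem has three consequences.

1. *Breakup.* A strip with a positive $N$-peakon cross-section splits into $N$ separate fronts. Their initial speeds are the eigenvalues of the 1d problem along each normal.
2. *Collision.* The symmetry $(t,\nu)\mapsto(-t,-\nu)$ gives the corresponding result for negative times. Sheet $a$ arrives following $Y_{N+1-a}$ and leaves following $Y_a$. The sheets exchange speeds without touching. For $\alpha\ll|t|\ll1$, estimate (6) resolves the 1d phase shifts.
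3. *Reconnection.* For $N=2$, the value of $\tau$ at closest approach can be any smooth function of $y$. At intermediate times the larger amplitude then lies on the rear sheet over one part of $M$ and on the leading sheet over the rest. The strong ridge passes from one sheet to the other while the sheets stay disjoint.

In the plane the admissible $T$ can be described further. Let $s$ denote arclength.

**Theorem 2.** *Let $n=2$, $N=1$ and $z_1^0=0$, and let $\nu_0$ point outward.*

*(a) If $\kappa\ge\sqrt2\,|\partial_s\log c|$ on the initial curve, then the solution of (5) is smooth and convex for all $t\ge0$. Theorem 1 holds for every $T$, so the lifespan of the EPDiff front tends to infinity as $\alpha\to0$.*

*(b) Otherwise the smooth solution of (5) ends at a finite time $T_*$, with $c$ bounded above and away from zero. If the curve stays embedded on $[0,T_*)$, then the EPDiff fronts satisfy*
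$$\limsup_{t\uparrow T_*}\ \lim_{\alpha\to0}\big(\|\kappa(t)\|_\infty+\|\partial_sp(t)\|_\infty\big)=\infty.$$

To discuss kinks we write (5) as the conservation of momentum,
$$\partial_t(c\,\nu\,\delta_\Gamma)+\mathrm{div}\big(\tfrac12c^2(I+\nu\otimes\nu)\delta_\Gamma\big)=0. \tag{8}$$
A *junction* is a finite set of half-lines in the plane with a common vertex, translating with a velocity $V\neq0$. Each half-line has a unit normal $\nu_i$ and amplitude $c_i=V\cdot\nu_i>0$.

**Proposition 3.** *A junction of two half-lines satisfies (8) only if it is a single straight front. For each small $\vartheta>0$ there is a junction of three half-lines which satisfies (8) and has the following form. Two of them make a kink with turning angle $\vartheta$. The third trails the vertex at an angle $O(\vartheta^3)$ to its path, and*
$$\frac{c_3}{c_1}=\frac{\vartheta^3}{4\sqrt2}\,\big(1+O(\vartheta)\big).$$

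## 3. History of the front problem

**Singular solutions.** Holm and Marsden [2] showed that the singular ansatz of [1] is a momentum map. Holm, Putkaradze and Stechmann [5] studied circular fronts. The closest earlier work is that of McLachlan and Marsland [6], who linearized about straight and circular sheets. They proved that a straight $H^1$ sheet moving normally is linearly stable in Eulerian coordinates. Proposition 8 below is a counterpart of that result for arbitrary curved, moving fronts, uniform in $\alpha$. We know of no earlier nonlinear theorem that follows nonsymmetric fronts over a distance large compared with their width.

**Smooth solutions.** Chae and Liu [7] proved local existence and studied $\alpha\to0$ for fixed smooth data. That limit contains no fronts. Blow-up and global existence were obtained for radial solutions by Li, Yu and Zhai [8]. Blow-up has recently been proved with swirl [9] and for fractional metrics [10], again under rotational symmetry. In 1d, resolution into peakons is due to Eckhardt and Teschl [11].

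**Geometric laws.** Equation (5) is the $L^2$ geodesic equation of Michor and Mumford [12]. Ray-tube laws of this type go back to Whitham for shocks [13] and to Ostrovsky and Shrira for solitons [14]. Triple junctions of soliton fronts appear in the work of Miles [15] and in modulation theory [16]. Our contribution is the proof that EPDiff fronts obey such a law.

**Methods.** Treating (3) as an ordinary differential equation in a Sobolev space follows Ebin and Marsden [17]. Linearization about a high-order approximate solution was used for interfaces in semilinear wave equations by del Pino, Jerrard and Musso [18]. The argument for the limit law in Theorem 2 adapts those of Lax [19] and Chen, Pan and Zhu [20] for the $p$-system.

## 4. Layer potentials of a thin front

Call a family of fronts *regular* if $(X,p)$ is bounded in $C^\infty(M)$ and $|X(y)-X(y')|\ge c_0\,\mathrm{dist}(y,y')$ for a fixed $c_0>0$. All estimates are uniform over regular families and over small $\alpha$. Each estimate involves only finitely many derivatives of the front. For functions on $M$, a bound $O(\cdot)$ holds in every $C^j(M)$.

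Put $g_\alpha=2\alpha G_\alpha$ and define
$$\mathcal Sf(x)=\int_\Gamma g_\alpha(x-x')f(x')\,dA,\qquad Sf=\mathcal Sf|_\Gamma,\qquad Kf=\{\partial_\nu\mathcal Sf\},\qquad B=\alpha^{-2}(1-S).$$

Write (3) as $\partial_tU=F(U)$ with $U=(X_a,p_a)_a$. Split $F=F^{\rm s}+F^{\rm i}$, where $F^{\rm s}$ is the action of each front on itself and $F^{\rm i}$ is the interaction between different fronts.

### 4.1 Boundary layer expansion

Let $\mathcal H^k$ be the space of $v\in H^1(\mathbb R^n)$ that are $H^{k+1}$ on each side of $\Gamma$. The map
$$v\mapsto\big((1-\alpha^2\Delta)v|_{\mathbb R^n\setminus\Gamma},\ -\alpha^2[\partial_\nu v]\big) \tag{9}$$
is an isomorphism from $\mathcal H^k$ onto $H^{k-1}(\mathbb R^n\setminus\Gamma)\times H^{k-1/2}(\Gamma)$, and its inverse has norm $O(\alpha^{-2k-2})$.

To see this, note that Lax–Milgram gives an $H^1$ solution with a bound $O(\alpha^{-2})$. Rewrite the equation as one for $(1-\Delta)v$. The regularity theorem for transmission problems [21, Ch. 4] then gains each further derivative at the cost of a factor $\alpha^{-2}$.

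**Lemma 4.** *Use the coordinates $x=X(y)+\alpha z\nu(y)$ in a fixed tube about $\Gamma$. For $f$ bounded in $C^\infty$ and any $J$,*
$$\mathcal Sf=e^{-|z|}\sum_{j=0}^J\alpha^jw_j(z,y)+O(\alpha^{J+1}),\qquad w_0=f,\quad w_1=-\tfrac12\kappa zf,$$
*with all $y$ and $z$ derivatives on each side of $\Gamma$. On each half-line $w_j$ is a polynomial in $z$, and $w_j(-z,y)=(-1)^jw_j(z,y)$. Its coefficients are linear differential expressions in $f$ that depend smoothly on finitely many derivatives of $X$.*

*Proof.* Taylor expansion of the metric gives $\alpha^2\Delta\sim\partial_z^2+\sum_{j\ge1}\alpha^jD_j$, with $D_1=\kappa\partial_z$. Each $D_j$ has coefficients polynomial in $z$ and has parity $(-1)^j$.

Put $W_0=fe^{-|z|}$ and
$$W_j=\tfrac12e^{-|z|}*\sum_{i=1}^jD_iW_{j-i},$$
where the derivatives are taken on each half-line. Then $W_j=e^{-|z|}w_j$ has the stated form.

Cut off $\sum_{j\le J'}\alpha^jW_j$ inside the tube. The result is continuous and has the exact jump $[\partial_\nu\mathcal Sf]=-2f/\alpha$. It solves the equation off $\Gamma$ up to $O(\alpha^{J'+1-k})$ in $H^{k-1}$. The bound for (9), with $k$ and then $J'$ large, gives the remainder estimate. ∎

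Apply the lemma to $u=\mathcal S(p\nu)$. In normal coordinates, $\mathrm{div}\,u$ is $\nu\cdot\partial_\nu u$ plus tangential derivatives of $u$. The parity of the $w_j$ then gives
$$u|_\Gamma=p\nu+O(\alpha^2),\qquad\{\mathrm{div}\,u\}=\tfrac12\kappa p+O(\alpha^2), \tag{10}$$
$$\{\partial_\nu u\}=O(1),\qquad\{\partial_\nu\mathrm{div}\,u\}=\alpha^{-2}p+O(1). \tag{11}$$
Moreover, $F^{\rm s}$ has a full expansion in differential operators:
$$F^{\rm s}\sim\sum_{j\ge0}\alpha^jF_j,\qquad F_0=(p\nu,-\tfrac12\kappa p^2),\qquad F_1=0. \tag{12}$$

### 4.2 Symbols

Lemma 4 concerns smooth densities. Perturbations may oscillate at any wavelength, so we also need symbols.

Let $\Sigma^{s,l}$ be the class of pseudodifferential operators on $M$ whose symbols obey
$$|\partial_y^\beta\partial_\eta^\gamma a|\le C_{\beta\gamma}\langle\eta\rangle^{s-|\gamma|}\langle\alpha\eta\rangle^l$$
uniformly in $\alpha$. Let $\|\cdot\|_{s,l}$ be the Sobolev norm with weight $\langle\eta\rangle^s\langle\alpha\eta\rangle^l$.

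These weights are admissible uniformly in $\alpha$, so the standard calculus [22, Ch. 18] applies:

- Orders add under composition.
- Principal symbols multiply, modulo one power of $\langle\eta\rangle$.
- Elliptic operators have parametrices.
- Operators in $\Sigma^{s,l}$ are bounded from $\|\cdot\|_{s'+s,l'+l}$ to $\|\cdot\|_{s',l'}$.

Since $\alpha\langle\eta\rangle\le\langle\alpha\eta\rangle\le\langle\eta\rangle$, we have
$$\Sigma^{s,l}\subset\Sigma^{s+1,l-1},\qquad\alpha\Sigma^{s,l}\subset\Sigma^{s-1,l+1}. \tag{13}$$
Put $\mu=(1+\alpha^2|\eta|^2)^{1/2}$, where $|\eta|$ is measured in the metric of $\Gamma$.

**Lemma 5.** *The operators $S$ and $K$ lie in $\Sigma^{0,-1}$, and $B$ lies in $\Sigma^{2,-2}$. The principal symbol of $S$ is $1/\mu$. That of $B$ is $|\eta|^2/(\mu(1+\mu))$.*

*Proof.* Away from the diagonal the kernels are $O(\alpha^\infty)$ with all derivatives. In a small chart put $\zeta=y-y'$. Then $|X(y)-X(y')|^2=\tilde g(\zeta,\zeta)$, where $\tilde g(y,y')$ is smooth, positive definite, and equal to the induced metric $g$ on the diagonal.

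The restriction of $g_\alpha$ to a hyperplane through the origin has Fourier transform $(1+\alpha^2|\eta|^2)^{-1/2}$. Hence the kernel of $S$ is exactly
$$(2\pi)^{1-n}\int e^{i\zeta\cdot\eta}\,\frac{j(y,y')}{\tilde\mu}\,d\eta,\qquad\tilde\mu^2=1+\alpha^2\tilde g^{-1}(\eta,\eta),\qquad j^2=\frac{\det g(y')}{\det\tilde g(y,y')}.$$
This proves the claim for $S$.

Since $j(y,y)=1$, the amplitude $j$ represents the identity operator. So $B$ has the amplitude
$$\frac{j\,\tilde g^{-1}(\eta,\eta)}{\tilde\mu(1+\tilde\mu)},$$
which proves the claim for $B$.

Finally, $\nu(y)\cdot(X(y)-X(y'))$ is a quadratic form in $\zeta$ with smooth coefficients. The kernel of $K$ is therefore a smooth combination of the functions $\zeta_i\partial_{\zeta_l}g_\alpha(|\zeta|_{\tilde g})$. Their amplitudes are smooth multiples of $\partial_{\eta_i}(\eta_l/\tilde\mu)$, which have order $(0,-1)$. ∎

### 4.3 Nonlinear estimates

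Here the loss of a fixed power of $\alpha$ is harmless.

**Lemma 6.** *There is $L=L(n,k)\ge2$ with the following property. Let $U$ consist of fronts from a regular family, at mutual distances at least $d\ge\delta\alpha$, where $\delta>0$ is fixed. For small $\alpha$, the maps $F^{\rm s}$ and $F^{\rm i}$ are $C^2$ from the ball of radius $\alpha^L$ about $U$ in $E^N$ into $E^N$. On that ball their derivatives of order at most two are bounded by $\alpha^{-L}$, and*
$$\|F^{\rm i}\|_{E^N}\le\alpha^{-L}e^{-d/(2\alpha)}.$$

*Proof.* Let $(X+\xi,p)$ be a perturbed front. Extend $\xi$ by a bounded linear map to a compactly supported element of $H^{k+1}(\mathbb R^n)$, and put $\Phi=\mathrm{id}+\xi$. Write $\mathcal J=\det D\Phi$ and $a=\mathcal J\,D\Phi^{-1}D\Phi^{-T}$. The pulled-back self-induced velocity $v=u\circ\Phi$ solves
$$\mathcal Jv-\alpha^2\mathrm{div}(a\nabla v)=0\ \text{ off }\Gamma,\qquad-\alpha^2[\nu\cdot a\nabla v]=2\alpha p\,(\mathrm{cof}\,D\Phi)\nu.$$

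The spaces $H^k(\mathbb R^n)$ and $H^{k-1/2}(\Gamma)$ are algebras. So this problem depends analytically on $(\xi,p)\in E$, as a map between the spaces in (9), with bounds independent of $\alpha$. At $\xi=0$ the operator is (9). A Neumann series shows that $v\in\mathcal H^k$ is analytic for $\|\xi\|_{H^{k+1/2}}\le c\,\alpha^{2k+2}$, with derivatives bounded by powers of $1/\alpha$.

The components of $F^{\rm s}$ are $v|_\Gamma$ and $-p\{\mathrm{tr}(Dv\,D\Phi^{-1})\}$. By the trace theorem they lie in $E$.

For $F^{\rm i}$, differentiate under the integral and use
$$|\partial^\beta g_\alpha(x)|\le C_\beta\,\alpha^{1-n-|\beta|}e^{-|x|/(2\alpha)}\qquad(|x|\ge\delta\alpha/2), \tag{14}$$
together with the composition rule in $H^{k+1/2}(M)$. ∎

**Lemma 7.** *Let $U^{\rm ap}(t)$ satisfy the hypothesis of Lemma 6 on an interval $[t',t'']\subset[0,T]$. Let $F'$ be either $F$ or $F^{\rm s}$. Suppose the propagator of $\partial_tW=DF'(U^{\rm ap})W$ has norm at most $\alpha^{-P}$ on $E^N$, with $P\ge0$. Let $R\ge2P+L+1$, and suppose that each of the following has norm at most $\alpha^{R+1}$:*

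- *the initial difference $U(t')-U^{\rm ap}(t')$;*
- *the residual $\partial_tU^{\rm ap}-F'(U^{\rm ap})$;*
- *the map $F-F'$ on the ball of Lemma 6.*

*Then for small $\alpha$ the solution $U$ exists and is unique on $[t',t'']$, and $\|U-U^{\rm ap}\|_{E^N}\le\alpha^{R-P}$.*

*Proof.* Put $W=U-U^{\rm ap}$. While $\|W\|\le\alpha^{R-P}$, the solution lies in the ball where $F$ is bounded and Lipschitz. Duhamel's formula gives
$$\|W\|\le\alpha^{-P}\big((1+2T)\alpha^{R+1}+T\alpha^{-L}\alpha^{2R-2P}\big)\le(1+3T)\,\alpha^{R-P+1}.$$
The claim follows by continuity. ∎

## 5. Linearized front equations

### 5.1 An exact formula

In this section there is one front, and $u=\mathcal S(p\nu)$. For a variation $W=(\xi,\sigma)$ of $(X,p)$, put
$$\xi=h\nu+\xi^\top,\qquad q=\sigma-\xi^\top\!\cdot\nabla_\Gamma p,\qquad f=ph,\qquad w=q\nu+h\nabla_\Gamma p,$$
where $\xi^\top$ is tangent to $\Gamma$.

The variation $(\xi^\top,\xi^\top\!\cdot\nabla_\Gamma p)$ is a relabelling. It contributes $\xi^\top\!\cdot\nabla_\Gamma F^{\rm s}$ to $DF^{\rm s}W$.

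Now consider the variation $(h\nu,q)$. It changes $\nu\,dA$ by $(\kappa h\nu-\nabla_\Gamma h)\,dA$. For a test field $v$, one integration by parts gives
$$\delta\int_\Gamma p\,v\cdot\nu\,dA=\int_\Gamma(v\cdot w+f\,\mathrm{div}\,v)\,dA.$$
So off $\Gamma$ the velocity varies by $u'=\mathcal Sw-\nabla\mathcal Sf$, and
$$\mathrm{div}\,u'=\mathrm{div}\,\mathcal Sw-\alpha^{-2}\mathcal Sf.$$

For smooth variations, the proof of Lemma 6 shows that one-sided traces may be differentiated by the chain rule. The trace of $u$ therefore varies by $\{u'\}+h\{\partial_\nu u\}$. Likewise $\{\mathrm{div}\,u\}$ varies by $\{\mathrm{div}\,u'\}+h\{\partial_\nu\mathrm{div}\,u\}$.

By (11), the two terms of order $\alpha^{-2}$ combine into $Bf$. Thus $\partial_tW=DF^{\rm s}W$ reads
$$\partial_t\xi=Sw-\nabla_\Gamma Sf-\nu Kf+h\{\partial_\nu u\}+\xi^\top\!\cdot\nabla_\Gamma u, \tag{15}$$
$$\partial_t\sigma=-pBf-p\,(\mathrm{div}_\Gamma Sw+\nu\cdot Kw)+b_1h+b_2q+b_3\cdot\xi^\top, \tag{16}$$
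with coefficients $b_i=O(1)$. These identities extend to all $W\in E$ by density.

### 5.2 A symmetrizer for all wavelengths

**Proposition 8.** *Let $(X,p)(t)$ range over a regular family for $t$ in a subinterval of $[0,T]$. Suppose that $p\ge p_*>0$, that $\partial_t(X,p)=O(1)$, and that $\partial_tX-u\circ X=O(\alpha)$. Then for small $\alpha$ the propagator of (15)–(16) has norm at most $\alpha^{-4}$ on $E$.*

*Proof.* We first record three cancellations.

- The operator $q\mapsto\nu\cdot S(q\nu)-Sq$ is built from commutators of $S$ with $\nu$. It lies in $\Sigma^{-1,-1}$.
- The operator $q\mapsto\mathrm{div}_\Gamma S(q\nu)$ has principal symbol $i\eta\cdot\nu/\mu=0$, since $\eta$ is tangent. It lies in $\Sigma^{0,-1}$.
- We have $\partial_th=\nu\cdot\partial_t\xi+\xi\cdot\partial_t\nu$ and $\partial_t\nu=-(\nabla_\Gamma\partial_tX)^T\nu$. So the coefficient of $\xi^\top$ in $\partial_th$ is $(\nabla_\Gamma(u-\partial_tX))^T\nu=O(\alpha)$.

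Also $\nu\cdot\nabla_\Gamma Sf=0$. By Lemma 5 and (13), equations (15)–(16) become
$$\begin{aligned}
\partial_tf&=pSq+\Sigma^{0,0}f+\Sigma^{-1,-1}q+\alpha\Sigma^{0,0}\xi^\top,\\
\partial_tq&=-pBf+\Sigma^{1,-1}f+\Sigma^{0,0}q+\Sigma^{0,0}\xi^\top,\\
\partial_t\xi^\top&=\Sigma^{1,-1}f+\Sigma^{0,-1}q+\Sigma^{0,0}\xi^\top.
\end{aligned} \tag{17}$$
Here each $\Sigma^{s,l}$ stands for some operator in that class.

Choose $A_1\in\Sigma^{k+1,-1}$ and $A_2\in\Sigma^{k,-1/2}$ by quantizing, in a fixed atlas, the symbols
$$\frac{(1+|\eta|^2)^{(k+1)/2}}{\sqrt{\mu(1+\mu)}}\qquad\text{and}\qquad\frac{(1+|\eta|^2)^{k/2}}{\sqrt\mu}.$$
Their time derivatives lie in the same classes. With $\|\cdot\|$ the norm of $L^2(M)$, put
$$\mathcal E=\|A_1f\|^2+\|A_2q\|^2+\|f\|^2+\|q\|^2+\|\xi^\top\|_{k,0}^2+\alpha^2\|f\|_{k+1/2,0}^2+\alpha^4\|\xi^\top\|^2_{k+1/2,0}.$$
By ellipticity, the first four terms together are uniformly equivalent to $\|f\|^2_{k+1,-1}+\|q\|^2_{k,-1/2}$. Hence
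$$C^{-1}\alpha^2\|W\|_E\le\mathcal E^{1/2}\le C\alpha^{-1}\|W\|_E. \tag{18}$$

We claim that $|\partial_t\mathcal E|\le C\mathcal E$.

*The first two terms.* By (13), the terms of (17) other than $pSq$ and $-pBf$ contribute $O(\mathcal E)$. Those two terms contribute
$$2\big\langle f,\ (A_1^*A_1pS-B^*pA_2^*A_2)\,q\big\rangle. \tag{19}$$
Both products lie in $\Sigma^{2k+2,-3}$. Their principal symbols are
$$\frac{p\,(1+|\eta|^2)^{k+1}}{\mu^2(1+\mu)}\qquad\text{and}\qquad\frac{p\,(1+|\eta|^2)^k|\eta|^2}{\mu^2(1+\mu)}.$$
Their difference therefore lies in $\Sigma^{2k+1,-3}$. So (19) is at most $C\|f\|_{k+1,-1}\|q\|_{k,-2}\le C\mathcal E$.

*The next three terms.* Their derivatives are $O(\mathcal E)$ directly from (17), since $k\ge2$.

*The last two terms.* We use $\alpha\Sigma^{0,-1}\subset\Sigma^{-1,0}$, $\alpha\Sigma^{1,-1}\subset\Sigma^{0,0}$ and $\|q\|_{k-1/2,0}\le C\|q\|_{k,-1/2}$. They give
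$$\alpha\|\partial_tf\|_{k+1/2,0}+\alpha^2\|\partial_t\xi^\top\|_{k+1/2,0}\le C\mathcal E^{1/2}.$$

This proves the claim. Gronwall's inequality and (18) bound the propagator by $C\alpha^{-3}\le\alpha^{-4}$. ∎

## 6. Collision and propagation: proof of Theorem 1

We divide $[0,T]$ at the time $t_1=\Lambda\alpha\log(1/\alpha)$. The constant $\Lambda$ is fixed in Section 6.4. Throughout, $\delta>0$ is a constant that may be decreased but depends only on the data and $T$. We put $\tau=t/\alpha$.

### 6.1 Uniform peakon asymptotics

For each $y$ there is a time at which the gaps $\hat z_{a+1}-\hat z_a$ are large and the differences $\hat p_{a+1}-\hat p_a$ are close to $\lambda_{a+1}-\lambda_a$. This condition is open in $y$. Once it holds, the interaction terms in (4) are exponentially small in the gaps, and a continuity argument shows that the gaps grow linearly. Since $M$ is compact,
$$\hat z_{a+1}-\hat z_a\ge\delta(1+\tau)\qquad(\tau\ge0,\ y\in M). \tag{20}$$

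The matrix of the variational equation of (4) is thus $A_\infty$ plus an exponentially decaying term, where $A_\infty^2=0$. Conjugating by $e^{\tau A_\infty}$ leaves an integrable matrix. So the propagator from $\tau'$ to $\tau$ is $O((1+\tau)(1+\tau'))$.

Differentiating in $y$ and using induction, all $y$-derivatives of $(\hat z,\hat p)$ grow at most polynomially. Inserting this in (4) gives, for smooth functions $\beta_a$ on $M$,
$$\hat p_a=\lambda_a+O(e^{-\delta\tau}),\qquad\hat z_a=\lambda_a\tau+\beta_a+O(e^{-\delta\tau}). \tag{21}$$

### 6.2 The collision stage

Write $X_a=y+\alpha Z_a$, $z_a=Z_a\cdot\nu_0$ and $\mathcal V=(Z_a,p_a)_a$. In the time $\tau$, equations (3) read $\partial_\tau\mathcal V=\mathcal F(\mathcal V)$. Write $O_*(\alpha^j)$ for a bound $O(\alpha^j|\log\alpha|^m)$ with some $m$.

Suppose $\mathcal V=O_*(1)$ and $z_{a+1}-z_a\ge\delta/2$. The foot point $y'$ and the signed distance $\rho$ of $X_a(y)$ relative to $\Gamma_b$ solve
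$$y+\alpha Z_a(y)=y'+\alpha Z_b(y')+\rho\,\nu_b(y').$$
By the implicit function theorem, $y'=y+O_*(\alpha)$ and $\rho/\alpha=z_a-z_b+O_*(\alpha)$. Both have expansions in $\alpha$ whose coefficients are polynomials in $Z$ and its derivatives.

Insert these expansions in Lemma 4, and expand (12) about $X=y$. We obtain
$$\mathcal F=\sum_{j=0}^J\alpha^j\mathcal F_j+O_*(\alpha^{J+1}).$$
The $a$-th component of $\mathcal F_j$ is a sum of polynomials in $\mathcal V$ and its derivatives, each multiplied by $1$ or by some $e^{-|z_a-z_b|}$.

The term $\mathcal F_0$ contains no derivatives. It is the right side of (4), with the first component directed along $\nu_0$. So $\mathcal V_0=(\hat z_a\nu_0,\hat p_a)_a$ solves $\partial_\tau\mathcal V_0=\mathcal F_0(\mathcal V_0)$.

Seek $\mathcal V=\sum_{j\le J}\alpha^j\mathcal V_j$, with $\mathcal V_j(0)=0$ for $j\ge1$. Matching powers of $\alpha$ gives, for each $y$, linear ordinary differential equations
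$$\partial_\tau\mathcal V_j=D\mathcal F_0(\mathcal V_0)\mathcal V_j+(\text{terms in }\mathcal V_0,\dots,\mathcal V_{j-1}).$$
Their matrix is $(Z,p)\mapsto(p\nu_0,0)$ plus $O(e^{-\delta\tau})$. As in Section 6.1, every $\mathcal V_j$ grows at most polynomially in $\tau$, in every $C^i(M)$.

Let $U^{\rm in}$ be the resulting approximate solution. It has the exact initial data. On $[0,t_1]$ it is regular, its fronts are at distance at least $\delta\alpha$, and
$$\partial_tU^{\rm in}-F(U^{\rm in})=O(\alpha^{J-1}). \tag{22}$$

We need the first corrector $\mathcal V_1=(Z_{a,1},p_{a,1})_a$. Let $\kappa_0$ be the mean curvature of $M$. To leading order the normal of $\Gamma_a$ is $\nu_0-\alpha\nabla_M\hat z_a$. By (12), (20) and (21),
$$\partial_\tau p_{a,1}=-\tfrac12\kappa_0\lambda_a^2+O(e^{-\delta\tau}),\qquad\partial_\tau Z_{a,1}=p_{a,1}\nu_0-\tau\lambda_a\nabla_M\lambda_a+O(1).$$
On the other hand, (5) gives
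$$\partial_tc_a(0)=-\tfrac12\kappa_0\lambda_a^2,\qquad\partial_t^2Y_a(0)=-\tfrac12\kappa_0\lambda_a^2\nu_0-\lambda_a\nabla_M\lambda_a.$$
Hence
$$p_{a,1}=\tau\,\partial_tc_a(0)+O(1),\qquad Z_{a,1}=\tfrac12\tau^2\partial_t^2Y_a(0)+O(1+\tau).$$

The higher correctors contribute $O_*(\alpha^2)$ to $p_a$ and $O_*(\alpha^3)$ to $X_a$. Comparison with the Taylor series of $(Y_a,c_a)$ shows that $U^{\rm in}$ satisfies (6) and (7) on $[0,t_1]$, in every $C^i$.

**Linear growth during the collision.** Use the norm
$$|\!|\!|W|\!|\!|=\sum_a\big(\alpha^{-1}\|\xi_a\|_{0,k+1/2}+\|\sigma_a\|_{0,k-1/2}\big).$$
In this norm, $DF(U^{\rm in})$ is bounded by $C_1/\alpha$.

For $F^{\rm s}$ this follows from (15) and (16), because
$$S,K\in\Sigma^{0,-1},\qquad\alpha\nabla_\Gamma S\in\Sigma^{0,0},\qquad\alpha^2B\in\Sigma^{0,0}.$$

For $F^{\rm i}$ we use (14). The kernels $g_\alpha(X_a(y)-X_b(y'))$ and $\alpha(\nabla g_\alpha)(X_a(y)-X_b(y'))$, and all their derivatives in $\alpha\partial_y$, are bounded by $C\alpha^{1-n}e^{-|X_a(y)-X_b(y')|/(2\alpha)}$. By Schur's test they map $L^2$ boundedly into every $\|\cdot\|_{0,l}$. Varying $F^{\rm i}$ produces kernels of the same kind. They act on, or multiply, $\xi/\alpha$, $\nabla_\Gamma\xi$ and $\sigma$. The amplitude component carries one extra factor $1/\alpha$. This is the stated bound.

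The constant $C_1$ depends only on $\delta$ and on finitely many norms of $U^{\rm in}$. We have $X^{\rm in}_a=y+O_*(\alpha)$ and $p^{\rm in}_a=\hat p_a+O_*(\alpha)$. So for small $\alpha$ we may take $C_1$ independent of $\Lambda$ and $J$.

Finally, $\alpha^k\|W\|_{E^N}\le C|\!|\!|W|\!|\!|\le C'\alpha^{-1}\|W\|_{E^N}$. The propagator on $[0,t_1]$ therefore has norm at most
$$\alpha^{-P'},\qquad P'=C_1\Lambda+k+2. \tag{23}$$

### 6.3 The propagation stage

Let $U_0=(Y_a,c_a)_a$, and assume $\delta\Lambda\ge2$. By (21) and the estimates just proved, $U^{\rm in}(t_1)-U_0(t_1)=O(\alpha)$. On $[t_1,T]$ we seek
$$U^{\rm out}=\sum_{j=0}^J\alpha^jU_j,\qquad U_1(t_1)=\frac{U^{\rm in}(t_1)-U_0(t_1)}{\alpha},\qquad U_j(t_1)=0\ \ (j\ge2).$$
Matching powers in (12) gives, for each front separately,
$$\partial_tU_j=DF_0(U_0)U_j+(\text{terms in }U_0,\dots,U_{j-1}).$$

In the variables of Section 5.1 this linear system is
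$$\partial_th=q+\cdots,\qquad\partial_tq=\tfrac12c^2\Delta_\Gamma h+\cdots,\qquad\partial_t\xi^\top=-c\nabla_\Gamma h+\cdots.$$
The dots stand for sources and terms of order zero, and in the second equation also for first derivatives of $h$. This is a wave equation coupled to an ordinary differential equation. It is well posed for $(h,q,\xi^\top)\in H^{i+1}\times H^i\times H^i$, for every $i$.

So the $U_j$ and their time derivatives are bounded in $C^\infty$, uniformly in $\alpha$. We obtain
$$U^{\rm out}-U_0=O(\alpha),\qquad\partial_t(U^{\rm out}-U_0)=O(\alpha),\qquad\partial_tU^{\rm out}-F^{\rm s}(U^{\rm out})=O(\alpha^{J+1}). \tag{24}$$

For $t\ge t_1$, the terms $O(e^{-\delta\tau})$ in (21) are $O(\alpha^2)$. The first bound in (24) then gives (7) for $U^{\rm out}$. Integrating the second bound from $t_1$ gives (6). Each front of $U^{\rm out}$ also satisfies the hypotheses of Proposition 8.

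For small $t$, the surface $Y_a(t)$ is a graph over $M$ with height $\lambda_at+O(t^2)$. Together with the disjointness hypothesis, this shows that the limit fronts are at distance at least $2\delta t$ on $(0,T]$. Since $\alpha/t_1\to0$, the fronts of $U^{\rm out}$ are at distance at least $\delta t$ on $[t_1,T]$. By Lemma 6,
$$\|F^{\rm i}\|_{E^N}\le\alpha^{\delta\Lambda/2-L} \tag{25}$$
on the ball about $U^{\rm out}(t)$.

### 6.4 Choice of constants

The constants $L$, $\delta$ and $C_1$ are already fixed. We make the remaining choices in this order.

1. Choose $\Lambda$ with $\delta\Lambda/2-L\ge L+10$. This fixes $P'$ in (23).
2. Put $R'=2P'+L+10$ and choose an integer $J\ge R'+3$.
3. Take $\alpha$ small.

On $[0,t_1]$, apply Lemma 7 with $F'=F$, using (22) and (23). The solution exists there and lies within $\alpha^{R'-P'}\le\alpha^{L+10}$ of $U^{\rm in}$.

On $[t_1,T]$, apply Lemma 7 with $F'=F^{\rm s}$, $P=4$ and $R=L+9$. Its hypotheses hold by Proposition 8, (24) and (25). The solution extends to $T$ and lies within $\alpha^{L+5}$ of $U^{\rm out}$.

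Since $E$ embeds in $C^r\times C^r$, estimates (6) and (7) follow. The errors are much smaller than the distances between the approximate fronts, so the fronts stay embedded and disjoint.

If $N=1$ and $z^0_1=0$, we omit the collision stage and take $t_1=0$. Then $U_1(0)=0$ and $F_1=0$, so $U_1\equiv0$. The error is therefore $O(\alpha^2)$. ∎

## 7. Fronts in 2d: kinks and memory wisps

### 7.1 Formation of kinks

*Proof of Theorem 2.* Since $c^2ds$ is conserved, we may use it as the label: $dy=c^2ds$, with $y$ of period $\ell$. Let $\theta$ be the tangent angle, so that $\kappa=\partial_s\theta$. Equation (5) becomes
$$\theta_t=-c^2c_y,\qquad c_t=-\tfrac12c^4\theta_y.$$
Put $R_\pm=\theta\pm\sqrt2\log c$ and $v=c^3/\sqrt2$. Then
$$(\partial_t\pm v\partial_y)R_\pm=0,\qquad v=\tfrac1{\sqrt2}e^{\gamma(R_+-R_-)},\qquad\gamma=\tfrac3{2\sqrt2}.$$
Differentiation shows that $\omega_\pm=v^{1/2}\partial_yR_\pm$ satisfy
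$$(\partial_t\pm v\partial_y)\omega_\pm=-\gamma v^{1/2}\omega_\pm^2,\qquad\partial_t\big(v^{-1/2}\big)=\tfrac\gamma2(\omega_++\omega_-). \tag{26}$$
The sign of $\omega_\pm$ is that of $\kappa\pm\sqrt2\,\partial_s\log c$.

By the first equation in (26), $\omega_\pm$ are bounded above by their initial maxima. The second equation then gives
$$v^{1/2}\ge\frac1{C(1+t)}. \tag{27}$$

For an upper bound, let $y_+\le y\le y_-$ be the feet of the two characteristics through $(y,t)$. Each $R_\pm(0,y)$ equals $2\pi y/\ell$ plus a periodic function. Hence
$$R_+-R_-\le C+2\pi(y_+-y_-)/\ell\le C.$$
So on bounded time intervals $c$ is bounded above and away from zero. The smooth solution therefore continues for as long as $\omega_\pm$ stay bounded.

In case (a), $\omega_\pm\ge0$ initially, and (26) preserves this. The solution is global and has $\kappa\ge0$. A closed curve with $\kappa\ge0$ and turning number one is convex and embedded. So Theorem 1 applies for every $T$.

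In case (b), one of $\omega_\pm$ is negative at some initial point. Along the characteristic from that point, $1/\omega_\pm$ increases at the rate $\gamma v^{1/2}$. By (27) this rate is not integrable on $[0,\infty)$. So the solution cannot be global, and $|\kappa|+|\partial_sc|$ is unbounded as $t\uparrow T_*$. Theorem 1 with $r=2$, applied for each $T<T_*$, transfers this to the EPDiff fronts. ∎

### 7.2 The third front at a kink

For a smooth front and a test field $\varphi$, equation (8) reads
$$\frac d{dt}\int c\,\nu\cdot\varphi\,dA=\int\big(c^2\,\nu\cdot\partial_\nu\varphi+\tfrac12c^2\,\mathrm{div}_\Gamma\varphi\big)\,dA.$$
If the front moves with normal speed $c$, integration by parts reduces this to (5). Equation (8) also makes sense for junctions.

*Proof of Proposition 3.* Scale and rotate so that $V=(1,0)$. Write $\nu_i=(\cos\theta_i,\sin\theta_i)$ with $|\theta_i|<\pi/2$, so that $c_i=\cos\theta_i$. The $i$-th half-line leaves the vertex in the direction $e_i=\epsilon_i(-\sin\theta_i,\cos\theta_i)$, where $\epsilon_i=\pm1$.

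This half-line contributes $\tfrac12c_i^2e_i-c_i(V\cdot e_i)\nu_i$ times a delta function at the vertex to the left side of (8). So (8) is equivalent to
$$\sum_i\epsilon_i\Psi(\theta_i)=0,\qquad\Psi(\theta)=\big(\cos^2\theta\sin\theta,\ \cos\theta\,(1+\sin^2\theta)\big). \tag{28}$$
Differentiation gives
$$\Psi'(\theta)=\chi(\theta)\,\nu(\theta),\qquad\chi=1-3\sin^2\theta,\qquad\nu(\theta)=(\cos\theta,\sin\theta).$$
Let $\theta_*=\arcsin(1/\sqrt3)$, $\nu_*=\nu(\theta_*)$ and $\nu_*^\perp=(-\sin\theta_*,\cos\theta_*)$.

*Two half-lines.* The second component of $\Psi$ is positive. So $\epsilon_1=-\epsilon_2$ and $\Psi(\theta_1)=\Psi(\theta_2)$. The first component shows that $\theta_1$ and $\theta_2$ have the same sign, and by reflection we may assume that both are nonnegative. On $[0,\pi/2)$,
$$\Psi'\cdot\nu_*^\perp=\chi(\theta)\sin(\theta-\theta_*)<0\qquad\text{for }\theta\ne\theta_*.$$
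Hence $\theta_1=\theta_2$, and the junction is a straight front.

*Three half-lines.* Take $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,1)$ and
$$\theta_1=\theta_*+\vartheta^2x_1-\tfrac12\vartheta,\qquad\theta_2=\theta_*+\vartheta^2x_1+\tfrac12\vartheta,\qquad\theta_3=\tfrac\pi2-\vartheta^3x_2.$$
After division by $\vartheta^3$, equation (28) is smooth in $(x_1,x_2,\vartheta)$. It reads
$$\Big(\chi'(\theta_*)x_1+\frac{\chi''(\theta_*)}{24}\Big)\nu_*+\frac{\chi'(\theta_*)}{12}\,\nu_*^\perp+(0,2x_2)=O(\vartheta^2).$$
Here $\chi'(\theta_*)=-6\sin\theta_*\cos\theta_*\ne0$, and the vectors $\nu_*$ and $(0,1)$ are independent. The implicit function theorem gives a solution for small $\vartheta$.

Taking the product with $\nu_*^\perp$ yields $x_2=\tfrac14\sin\theta_*+O(\vartheta^2)$. Therefore
$$\frac{c_3}{c_1}=\frac{\tan\theta_*}{4}\,\vartheta^3\big(1+O(\vartheta)\big),\qquad\tan\theta_*=\frac1{\sqrt2}.$$
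Finally $e_3=(-1,0)+O(\vartheta^3)$, so the third half-line trails the vertex. ∎

## 8. Conclusions, future directions, and open problems

**What is proved.** For thin, nearly parallel fronts with positive normal momentum, the reduction principle of [1] holds in every dimension and for every shape. The 1d peakon system fixes the outgoing speeds, and the law (5) fixes the later motion. The error bounds hold over a number of collision times of order $1/\alpha$. In the plane, the inequality $\kappa\ge\sqrt2\,|\partial_s\log c|$ decides whether the limit front stays smooth.

**Memory wisps.** Proposition 3 suggests why the wisps in [1] are attached to kinks and why they are faint. A corner alone cannot balance momentum, and the defect of a weak corner is cubic in its angle. This proposition concerns the limit law (8) only. We have not proved that EPDiff solutions converge to such junctions after $T_*$.

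**Open problems.** Our initial data are finite sums of sheets. The emergence of fronts from smooth nonsymmetric data is not settled here. Such data would produce infinitely many fronts with speeds tending to zero, whereas our proof needs a positive gap between the speeds. The fronts in Theorem 1 also meet at angles of order $\alpha$. Collisions at angles of order one, head-on collisions and fronts with endpoints are not covered.

## References

1. D. D. Holm and M. F. Staley, Interaction dynamics of singular wave fronts, arXiv:1301.1460.
2. D. D. Holm and J. E. Marsden, Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation, in *The Breadth of Symplectic and Poisson Geometry*, Birkhäuser, 2005, 203–235.
3. R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* 71 (1993), 1661–1664.
4. R. Beals, D. H. Sattinger and J. Szmigielski, Multipeakons and the classical moment problem, *Adv. Math.* 154 (2000), 229–257.
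5. D. D. Holm, V. Putkaradze and S. N. Stechmann, Rotating concentric circular peakons, *Nonlinearity* 17 (2004), 2163–2186.
6. R. I. McLachlan and S. R. Marsland, The Kelvin–Helmholtz instability of momentum sheets in the Euler equations for planar diffeomorphisms, *SIAM J. Appl. Dyn. Syst.* 5 (2006), 726–758.
7. D. Chae and J.-G. Liu, Blow-up, zero α limit and the Liouville type theorem for the Euler–Poincaré equations, *Comm. Math. Phys.* 314 (2012), 671–687.
8. D. Li, X. Yu and Z. Zhai, On the Euler–Poincaré equation with non-zero dispersion, *Arch. Ration. Mech. Anal.* 210 (2013), 955–974.
9. W. Luo, Z. Yin and P. Zheng, Blow-up phenomena and ill-posedness for the 2D Euler–Poincaré equations, arXiv:2611.29927.
10. M. Bauer, K. Habermann, S. C. Preston and J. Valletta, Breakdown of smooth solutions to the subcritical, fractional EPDiff equation, arXiv:2612.06552.
11. J. Eckhardt and G. Teschl, On the isospectral problem of the dispersionless Camassa–Holm equation, *Adv. Math.* 235 (2013), 469–495.
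12. P. W. Michor and D. Mumford, Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms, *Doc. Math.* 10 (2005), 217–245.
13. G. B. Whitham, *Linear and Nonlinear Waves*, Wiley, 1974, Ch. 8.
14. L. A. Ostrovsky and V. I. Shrira, Instability and self-refraction of solitons, *Sov. Phys. JETP* 44 (1976), 738–743.
15. J. W. Miles, Resonantly interacting solitary waves, *J. Fluid Mech.* 79 (1977), 171–179.
16. S. J. Ryskamp, M. A. Hoefer and G. Biondini, Modulation theory for soliton resonance and Mach reflection, *Proc. R. Soc. A* 478 (2022), 20210823.
17. D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, *Ann. of Math.* 92 (1970), 102–163.
18. M. del Pino, R. L. Jerrard and M. Musso, Interface dynamics in semilinear wave equations, arXiv:1808.02471.
19. P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, *J. Math. Phys.* 5 (1964), 611–613.
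20. G. Chen, R. Pan and S. Zhu, Singularity formation for compressible Euler equations, arXiv:1408.6775.
21. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
22. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
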